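\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\zed{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title{Reducible and finite Dehn fillings of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang proved that a finite Dehn filling of a hyperbolic $3$-manifold
at distance 1 from a reducible one can have any of the five types:
cyclic, dihedral, tetrahedral, octahedral or icosahedral. We give a
short proof using surface bundles. Four of the types come from one
family of once-punctured torus bundles, whose hyperbolicity is read
off from a trace. The fifth comes from a closed $7$-braid in
$S^1\times S^2$, whose hyperbolicity rests on the fact that $7$ is
prime.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $M$ is a compact orientable $3$-manifold bounded by a
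torus. For a slope $r$ on $\partial M$, the \emph{Dehn filling}
$M(r)$ is the result of attaching a solid torus with meridian $r$.
The filling is \emph{finite} if its fundamental group is finite, and
\emph{reducible} if it contains a sphere bounding no ball. We call
$M$ \emph{hyperbolic} when its interior carries a complete hyperbolic
metric of finite volume, and we write $\Delta(r_1,r_2)$ for the
\emph{distance}, or geometric intersection number, of two slopes.

A finite filling has one of five types \cite[Section 1]{BZ1}. Lens
spaces have \emph{cyclic} type. Seifert fibered spaces over the
sphere with exceptional fibers of orders $(2,2,n)$, $(2,3,3)$,
$(2,3,4)$ and $(2,3,5)$ have \emph{dihedral}, \emph{tetrahedral},
\emph{octahedral} and \emph{icosahedral} type. Boyer, Gordon and
Zhang \cite{BGZ} showed that a reducible slope and a finite slope on
a hyperbolic manifold have distance at most 1. Examples attaining
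this bound come from three sources.

(1) Boyer and Zhang \cite[Example 7.8]{BZ2} obtained the cyclic and
dihedral types from the Whitehead link. More examples of cyclic type
are due to Eudave-Mu\~noz and Wu \cite{EW}, Baker \cite{Bak} and
Gainullin \cite{Gai}.

(2) Kang \cite{K} obtained all five types, with a separate tangle
construction for each. He identifies the fillings by isotopies of
link diagrams. To exclude essential tori he uses the cyclic surgery
theorem, results of Gabai and Scharlemann on surgery in solid tori,
and several bounds on distances between exceptional slopes, including
that of \cite{BGZ}.

(3) Examples can also be looked up in the computer-assisted
classifications of exceptional fillings of chain link exteriors
\cite{MP,MPR,Rou} and of census manifolds \cite{Dun}.

Our purpose is to give a direct proof of Kang's main result
\cite[Theorem 1.1]{K}.

\begin{theorem}[Kang]\label{main}
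For each of the five types there are a hyperbolic manifold $M$ and
slopes $r_1,r_2$ with $\Delta(r_1,r_2)=1$ such that $M(r_1)$ is
reducible and $M(r_2)$ is a finite filling of that type.
\end{theorem}

Our examples have the fillings listed below, where $L_p$ stands for a
lens space whose fundamental group has order $|p|$. As in
\cite[Theorem 6.2]{K}, the reducible filling in the last row is
$S^1\times S^2$.
\[
\begin{array}{l|c|c}
\text{type} & M(r_1) & M(r_2)\\ \hline
\text{cyclic} & L_2\# L_5 & \text{a lens space}\\
\text{dihedral} & L_2\# L_6 & S^2(2,2,4)\\
\text{tetrahedral} & L_3\# L_5 & S^2(2,3,3)\\
\text{octahedral} & L_2\# L_7 & S^2(2,3,4)\\
\text{icosahedral} & S^1\times S^2 & S^2(2,3,5)
\end{array}
\]
Each $M$ is a surface bundle over the circle, so hyperbolicity can be
decided from the monodromy. The proof needs no link diagrams, no
computer calculation, and none of the surgery theorems in (2). We
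make no claim that the manifolds themselves are new, and we do not
treat the infinite families that \cite{K} provides in addition to
Theorem \ref{main}.

Section 2 gives the first four rows of the table by one argument, and
Section 3 gives the last.

We write $D^2(a,b)$ and $S^2(a,b,d)$ for Seifert fibered spaces over
the disk and the sphere with fibers of the indicated orders, order 1
meaning a regular fiber. Two standard facts are used in both
sections.

\smallskip
\noindent\textbf{(A)} (See \cite{Or}.) Let $X=D^2(a,b)$ with
$a,b\geq2$, and let $r$ be a slope at distance $d$ from the Seifert
fiber. If $d\geq1$, then $X(r)=S^2(a,b,d)$. If $d=1$, then
$\pi_1(X(r))$ is cyclic, and $X(r)$ is a lens space provided
$a\neq b$. For every $d$, the group $\pi_1(X(r))$ maps onto
\[
\langle s,t\mid s^a=t^b=(st)^d=1\rangle .
\]
Hence it is not cyclic if $d\neq1$, and it is infinite if $d=0$ or
$1/a+1/b+1/d\leq1$.

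\smallskip
\noindent\textbf{(B)} (Thurston; see \cite[Chapter 13]{FM} and
\cite{Ot}.) An orientation-preserving homeomorphism of a compact
connected orientable surface of negative Euler characteristic is
isotopic to one that is periodic, reducible or pseudo-Anosov. Here
\emph{reducible} means preserving a nonempty finite system of
disjoint simple closed curves, none of them trivial or
boundary-parallel. In the pseudo-Anosov case the mapping torus is
hyperbolic. On the once-punctured torus the isotopy class is
determined by the induced matrix in $SL_2(\zed)$, and it is
pseudo-Anosov when the trace has absolute value greater than 2.

\section{Cyclic, dihedral, tetrahedral and octahedral Dehn fillings}

The examples of this section are fillings of a manifold with three
boundary tori and a symmetry permuting them. Filling any two of the
tori along integral slopes gives a once-punctured torus bundle. One
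choice of two tori will show hyperbolicity, and another will identify
the finite filling.

In $T^3=\R^3/\zed^3$ take the disjoint circles
\[
C_1=\{(t,0,\tfrac12)\},\qquad C_2=\{(\tfrac12,t,0)\},\qquad
C_3=\{(0,\tfrac12,t)\},
\]
oriented by $t\in\R/\zed$, and let $N$ be their exterior. On the
$i$-th boundary torus let $\lambda_i$ be a parallel translate of
$C_i$ and $\mu_i$ the right-handed meridian. Give the slope
$p\lambda_i-q\mu_i$ the name $p/q$, so that $\mu_i$ is $0$ and
$\lambda_i$ is $\infty$. We denote fillings by $N(r_1,r_2,r_3)$, with
a $*$ for a torus left unfilled. The rotation
$(x,y,z)\mapsto(z,x,y)$ preserves orientation and permutes the
oriented circles cyclically. Therefore
\begin{equation}\label{sym}
N(r_1,r_2,r_3)\cong N(r_2,r_3,r_1).
\end{equation}

\begin{lemma}\label{bundle}
Let $p,q$ be nonzero integers.
\begin{itemize}
\item[(1)] $N(p,q,*)$ is a once-punctured torus bundle. Its monodromy
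has trace $2-pq$, and the punctured torus has boundary slope $0$.
\item[(2)] $N(p,q,\infty)=L_p\# L_q$, where $L_{\pm1}=S^3$.
\end{itemize}
\end{lemma}

\begin{proof}
The exterior of $C_3$ is $F\times S^1$, where $F$ is a once-punctured
torus, $\mu_3=\partial F\times\{\mathrm{pt}\}$ and
$\lambda_3=\{\mathrm{pt}\}\times S^1$. The circles $C_1,C_2$ lie on
different copies of $F$, which frame them by $\lambda_1,\lambda_2$.
They project to curves $a,b\subset F$ crossing once. With respect to
the surface framing, $-1/p$-surgery on a curve in a surface amounts to
cutting along the surface and regluing by the $p$-th power of the Dehn
twist $\tau$ about that curve \cite{Li}. So $N(p,q,*)$ is the mapping
torus of $\tau_a^p\tau_b^q$, which acts on $H_1(F)$ by
\[
\begin{pmatrix}1&p\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-q&1\end{pmatrix}
=\begin{pmatrix}1-pq&p\\-q&1\end{pmatrix}.
\]
This proves (1).

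The twists fix $\partial F$ pointwise, so filling along $\lambda_3$
gives the open book $(F,\tau_a^p\tau_b^q)$. This is the plumbing of
two open books with annular pages and monodromies $\tau_a^p$ and
$\tau_b^q$, whose total spaces are $L_p$ and $L_q$. The total space
of a plumbing is the connected sum of the total spaces
\cite[Section 2]{Et}, which gives (2).
\end{proof}

For the rest of the section, $(q,k)$ is either $(2,4)$ or $(3,3)$.

\begin{lemma}\label{seifert}
$N(1,q,*)=D^2(q,k)$, and its Seifert fiber has slope $\epsilon k$ for
some sign $\epsilon=\epsilon(q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{bundle}(1) the monodromy matrix has trace $0$ if $q=2$
and trace $-1$ if $q=3$. It therefore has order $k$, and acts on
$\R^2/\zed^2$ as a rotation in a suitable flat metric. The quotient
is a sphere with cone points of orders $(2,4,4)$ or $(3,3,3)$, that
is, $(q,k,k)$, and the origin gives a cone point of order $k$. By (B)
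we may take the monodromy to be this rotation, restricted to the
complement $F$ of a round disk about the origin. The orbits of the
suspension flow then fiber $N(1,q,*)$ as $D^2(q,k)$.

Let $\phi$ be the slope of an orbit on the boundary. Such an orbit
crosses $\partial F$ exactly $k$ times, always in the same direction,
so $\Delta(\phi,0)=k$. By Lemma \ref{bundle}(2),
$N(1,q,\infty)=L_q$ has cyclic fundamental group, so (A) gives
$\Delta(\phi,\infty)=1$. Hence $\phi=\pm k$.
\end{proof}

For $n\geq1$ put $r=\epsilon(k+n)$ and $M_{q,n}=N(*,q,r)$.

\begin{theorem}\label{four}
Every $M_{q,n}$ is hyperbolic, and
\[
M_{q,n}(\infty)=L_q\# L_{k+n},\qquad M_{q,n}(1)=S^2(q,k,n).
\]
\end{theorem}

\begin{proof}
By \eqref{sym}, $M_{q,n}\cong N(q,r,*)$. This is a once-punctured
torus bundle whose monodromy has trace $2-qr$, and $|qr|\geq10$, so it
is hyperbolic by (B). Similarly
$M_{q,n}(\infty)\cong N(q,r,\infty)=L_q\# L_{k+n}$ by Lemma
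\ref{bundle}(2). Finally, by Lemma \ref{seifert},
$M_{q,n}(1)=N(1,q,r)$ is the filling of $D^2(q,k)$ along a slope at
distance $|r-\epsilon k|=n$ from the Seifert fiber. By (A) it is
$S^2(q,k,n)$.
\end{proof}

Since $\Delta(\infty,1)=1$, the manifolds $M_{2,1}$, $M_{2,2}$,
$M_{3,2}$ and $M_{2,3}$ prove Theorem \ref{main} for the cyclic,
dihedral, tetrahedral and octahedral types, in that order.

\medskip
\textbf{Remark.} The ingredients of this section are known. The
manifold $N$ is the exterior of the Borromean rings, with the
$\lambda_i$ as meridians, and $N(1,*,*)$ is the exterior of the
Whitehead link. Thus Lemma \ref{seifert} recovers two familiar
fillings of the Whitehead link; compare \cite{BJK,MP}. Surgery on the
bindings of genus one open books, and its relation to the Borromean
rings, is discussed by Baldwin \cite[Section 7]{Bal}. The open books
of Lemma \ref{bundle}(2) are those used by Baker \cite{Bak}, who does
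surgery on curves in a page rather than on the binding.

\section{Icosahedral Dehn fillings}

For the remaining type we construct a knot $K$ on a genus two
Heegaard surface of $S^1\times S^2$. We identify a surgery on $K$ by
Dean's primitive/Seifert method \cite{De}, which extends Berge's
construction of lens space surgeries.

Let $T=\R^2/\zed^2$, and put
\[
\theta(x,y)=4y-3x,\qquad u=(1,2),\qquad v=(2,1),
\]
so that $\theta(u)=5$ and $\theta(v)=-2$. The function $\theta$
induces a fibration $T\to\R/\zed$ by circles. For $i=0,1$, attach a
solid torus $V_i$ to $T\times[0,1]$ along $T\times\{i\}$ so that
these circles bound meridian disks. The result is $S^1\times S^2$,
and $\theta$ extends to its projection onto $S^1$.

Fix a small $\delta>0$. Let $D\subset T$ be the image of the square
$|x|+|y|\leq3\delta$, and let $F=T-\operatorname{int}D$. Then
$S^1\times S^2$ is the union of the genus two handlebodies
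\[
H=F\times[0,1],\qquad H'=V_0\cup(D\times[0,1])\cup V_1
\]
along their common boundary $\Sigma$. Let $K$ be the image in
$T\times[0,1]$ of the polygonal path in $\R^2\times[0,1]$ with
successive vertices
\begin{equation}\label{path}
(\delta u,0),\ \ (u-\delta u,0),\ \ (u-\delta v,1),\ \
(u-v+\delta v,1),\ \ (u-v+\delta u,0).
\end{equation}
The endpoints of the path differ by the integral vector $u-v$. Its
first and third edges give embedded arcs in $F\times\{0\}$ and
$F\times\{1\}$, namely the parts outside $D$ of the straight circles
through the origin with directions $u$ and $v$. Its second and fourth
edges run along opposite faces of the tube $\partial D\times[0,1]$.
So $K$ is a simple closed curve on $\Sigma$.

Let $M$ be the exterior of $K$, let $\mu$ be the meridian, and let
$\sigma$ be the slope of the two curves $\Sigma\cap\partial M$. Then
$M(\mu)=S^1\times S^2$ and $\Delta(\mu,\sigma)=1$.

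\begin{lemma}\label{ico}
$M(\sigma)=S^2(2,3,5)$.
\end{lemma}

\begin{proof}
The curves $\Sigma\cap\partial M$ bound meridian disks that cut the
filling solid torus into two $2$-handles. Hence $M(\sigma)$ is the
union of $H[K]$ and $H'[K]$ along their boundaries, where $[K]$
indicates that a $2$-handle has been attached along $K$.

First consider $H[K]$. The $y$-coordinates of the vertices
\eqref{path} are
\[
2\delta,\quad 2-2\delta,\quad 2-\delta,\quad 1+\delta,\quad 1+2\delta,
\]
so $y$ passes through an integer just once. Thus $K$ crosses the
boundary of the disk $(F\cap\{y=0\})\times[0,1]\subset H$ exactly
once, and $H[K]$ is a solid torus. Its first homology is
$\zed^2/\langle u-v\rangle$, which we identify with $\zed$ by
$(x,y)\mapsto x+y$. In particular $u$ represents three times a
generator.

Next consider $H'[K]$. Write the $2$-handle as $R\times[0,1]$, with
$R$ a rectangle, so that its attaching annulus consists of four faces
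following the four edges of $K$. The faces $R\times\{0\}$ and
$R\times\{1\}$ are glued to $\partial V_0$ and $\partial V_1$, and
two opposite vertical faces are glued to $\partial D\times[0,1]$. At
each level this attaches the band $R$ to the disk $D$. So the handle
and $D\times[0,1]$ together form a product
$(\text{annulus})\times[0,1]$. Its ends are annuli
$A_0\subset\partial V_0$ and $A_1\subset\partial V_1$ whose cores have
classes $u$ and $v$. These cores wind $|\theta(u)|=5$ times around
$V_0$ and $|\theta(v)|=2$ times around $V_1$. Therefore
$H'[K]=D^2(5,2)$, and a simple closed curve of class $u$ in
$\partial V_0-A_0$ is a Seifert fiber on its boundary.

This fiber represents three times a generator of $H_1(H[K])$, so it
has distance 3 from the meridian of $H[K]$. By (A),
$M(\sigma)=S^2(5,2,3)$.
\end{proof}

The use of primality in the next proof is a familiar device from the
study of periodic orbits of surface homeomorphisms, associated with
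Boyland; see \cite{Bo}.

\begin{theorem}\label{fifth}
$M$ is hyperbolic. It has the reducible filling
$M(\mu)=S^1\times S^2$ and the icosahedral filling
$M(\sigma)=S^2(2,3,5)$, with $\Delta(\mu,\sigma)=1$.
\end{theorem}

\begin{proof}
Only hyperbolicity remains to be shown. Along the four edges of
\eqref{path}, $\theta$ increases linearly by
\[
5(1-2\delta),\quad 7\delta,\quad 2(1-2\delta),\quad 7\delta.
\]
These numbers are positive and add up to 7, so $K$ is a closed
$7$-braid. Hence $M$ fibers over the circle with fiber a sphere with
seven holes. Since $K$ is connected, the monodromy $f$ permutes the
holes cyclically. Cap each hole by a disk with a marked center, and
extend $f$ to the sphere by coning. By (B) it suffices to rule out two
cases.

\textit{Case 1: $f$ is reducible.} Among the regions into which an
invariant curve system cuts the sphere there are $m\geq2$ disks, each
containing at least two marked points. The map $f$ permutes these
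disks and is transitive on the marked points. So every marked point
lies in one of the disks, and all the disks contain the same number
$j\geq2$ of marked points. Then $7=mj$, which is impossible.

\textit{Case 2: $f$ is periodic.} A periodic orientation-preserving
homeomorphism of the sphere is conjugate to a rotation \cite{CK}.
Here the rotation has an orbit of seven points, so it has order 7 and
its two poles are unmarked. The suspension flow therefore fibers $M$
as $D^2(7,7)$. Since $1/7+1/7+1/2<1$, (A) shows that every filling of
$M$ has cyclic or infinite fundamental group. This contradicts Lemma
\ref{ico}.
\end{proof}

Theorems \ref{four} and \ref{fifth} together prove Theorem
\ref{main}.

\medskip
\textbf{Remark.} The pair $S^1\times S^2$, $S^2(2,3,5)$ was found by
Kang in a family of manifolds due to Lee; see \cite[Section 6]{K}. It
can also be read from the tables of Martelli and Petronio \cite{MP},
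by filling two cusps of the magic manifold along $-3/4$ and $-4/3$.
The knot $K$ was modeled on that filling.

\end{document}
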